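# Closed-Form Formulae for Inflation Correlators at Arbitrary Masses and Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute two-point and three-point inflation correlators of two linearly mixed fields, to all orders in the mixing. Neither field has to be massless, the background can be de Sitter or power-law, and the interaction vertex can carry any complex power of the conformal time. These correlators reduce to one seed integral, the Mellin transform of a product of two exact bulk-to-boundary propagators. We evaluate it as a finite sum of Meijer G-functions at unit argument. This gives closed forms for first-order features in the power spectrum and for the leading cosmological collider signal of every cubic vertex. It also gives the full bispectrum as a double series that converges geometrically for all triangles. The method is to bootstrap the determinant of the mode functions, which is governed by a generalized hypergeometric equation.

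## 1 Introduction

A massive field that mixes with the inflaton leaves a nonanalytic signal in the squeezed bispectrum. This signal is the main target of cosmological collider (CC) physics [1, 2]. For a single massive exchange, Qin and Xianyu [3] reduced the two-point and three-point functions to seed integrals. They found these integrals in closed form, for couplings with any complex power of time. Their external field is massless or conformally coupled, and their mixing is treated at the lowest order.

Later work has gone in two directions. At weak mixing, graphs with several exchanges are now known as series [4, 5], and the mixing of a light massive field with a heavy one has been studied [6]. At strong mixing, Huenupi, Muñoz, Palma and Sypsas solved the linear theory of a massless inflaton and a massive scalar in de Sitter space (dS) [7]. This led to analytical results for the bispectrum and its CC signal [8–13], and to extensions with spin [14] or unequal sound speeds [15]. Most recently, the exact modes and the curvature spectrum were found for power-law inflation [16], with higher-point functions left for future work.

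The most complete series for the bispectrum [5, 12] rely, in the squeezed limit and at the equilateral point, on one quantity. It is the integral of two mixed propagators of equal momentum against a power of time. For a general power, [5] gives it at weak mixing as an infinite sum of products of ${}_3F_2$ functions. In [12] it is a two-layer series over the Mellin transform of one propagator, which at finite mixing is itself a two-layer series.

In this work we find this integral in closed form, for any power, any mixing strength, and any two masses that leave one dominant late-time mode. It plays the role of the two-point seed of [3] in the resummed theory. From it we obtain the bispectrum of every cubic vertex. To our knowledge, this is the first analytical bispectrum at strong mixing that goes beyond a massless field in dS.

Our strategy avoids solving for the mode functions. The $2\times2$ minors of a pair of solutions obey a closed system, which we reduce to a fifth-order hypergeometric equation. A product of two propagators is then a Wronskian of two solutions of that equation, and its time integral is a single Barnes integral. The passage between symplectic equations of order four and orthogonal equations of order five is well known for Calabi–Yau differential equations [17], and we borrow the idea from there.

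Sec. 2 defines the seed and gives examples. Sec. 3 solves the equation for the minors, Sec. 4 computes the seed, and Sec. 5 gives the three-point function. Readers who only need the results can go to (34)–(36) for the seed, (38) for the bispectrum, and (39) for the CC signal. The equal-time propagator (19) also appears to be new. The late-time coefficients of Sec. 3.3 overlap with [7, 12, 16]. We derive them because the proof needs them, and do not claim them as new.

**Notations and conventions.** We write $x=-k\tau$, $z=-\mathrm ix$ and $\theta=\tau\partial_\tau=z\partial_z$. A prime on a correlator removes the momentum $\delta$-function. We use $\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$, the Pochhammer symbol $(a)_j$, and

$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \eta=\begin{pmatrix}0&\mathbb 1_2\\-\mathbb 1_2&0\end{pmatrix}.$$

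The adjugate of a $2\times2$ matrix is $\operatorname{adj}M=\operatorname{tr}M-M=-JM^TJ$. For two vectors, $X\wedge Y=XY^T-YX^T$. In intermediate steps we take the parameters of Sec. 2 to be generic: $\omega\neq0$, and $1,\nu_1,\nu_2$ are linearly independent over $\mathbb Q$. Other values are reached as limits.

## 2 Reducing Correlators to a Seed Integral

### 2.1 The seed integral

**Quadratic theory.** Take two canonically normalized fields $(-\tau)^{1/2}\Phi_{1,2}$ with a common sound speed. Let the mass terms scale as $\tau^{-2}$ and the one-derivative mixing as $\tau^{-1}$. Up to a total derivative, the most general such action is

$$\mathcal S_2=\frac12\int\frac{\mathrm d\tau}{-\tau}\mathrm d^3\mathbf x\,\Big[|\theta\Phi+\omega J\Phi|^2+\Phi^TV\Phi-\tau^2|\nabla\Phi|^2\Big],\tag{1}$$

where $\omega$ is real and $V$ is a real symmetric matrix. With $\Pi=(\theta+\omega J)\Phi$ and $Y=(\Phi,\Pi)^T$, the mode equation is

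$$\theta Y=\mathbf KY,\qquad \mathbf K=\begin{pmatrix}-\omega J&1\\V+z^2&-\omega J\end{pmatrix}.\tag{2}$$

Equivalently, $P(\theta)\Phi=z^2\Phi$ with $P(\theta)=(\theta+\omega J)^2-V$. The Wronskian $Y^T\eta Y'$ of two solutions is constant.

The late-time exponents are the roots $\pm\nu_1,\pm\nu_2$ of $\det P(\nu)$. Split $V=V_0+\widehat V$, with $\widehat V$ traceless and $\widehat V^2=\delta^2$. Then $\det P(\nu)=(\nu^2-\omega^2-V_0)^2+4\omega^2\nu^2-\delta^2$, which gives

$$V_0=\alpha^2+\beta^2+\omega^2,\qquad \delta^2=4(\alpha^2+\omega^2)(\beta^2+\omega^2),\qquad \alpha\equiv\frac{\nu_1+\nu_2}2,\quad\beta\equiv\frac{\nu_1-\nu_2}2.\tag{3}$$

For late-time correlators we assume that one mode dominates, so that $\nu_1$ is real and $\nu_1>|\mathrm{Re}\,\nu_2|$. The exponent $\nu_2$ is then real or imaginary. A constant rotation of $\Phi$ brings the null vector of $P(-\nu_1)$ to $(1,0)^T$. Together with (3), this fixes

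$$P(\theta)=\begin{pmatrix}\theta^2-\nu_1^2&2\omega(\theta-\nu_1)\\-2\omega(\theta+\nu_1)&\theta^2-\nu_2^2-4\omega^2\end{pmatrix},\qquad \widehat V=2\sigma_3(\alpha+\omega J)(\beta+\omega J).\tag{4}$$

The observable is the amplitude $A_{\mathbf k}=\lim_{x\to0}x^{\nu_1}\Phi_{1,\mathbf k}$.

**Definition of the seed.** The exact bulk-to-boundary propagator in the Bunch–Davies state is the four-component vector $\mathcal G(z)=\langle Y_{\mathbf k}(\tau)A_{-\mathbf k}\rangle'$. It solves (2) and decays as $z\to+\infty$. Our seed is the $4\times4$ matrix

$$\boxed{\ \mathcal I(s)\equiv\int_0^\infty\frac{\mathrm dz}{z}\,z^{2s}\,\mathcal G(z)\,\mathcal G(z)^T\ }\tag{5}$$

for $\mathrm{Re}\,s>\nu_1$, continued meromorphically to other $s$.

**Vertices.** Consider an interaction Hamiltonian

$$H_n=-\frac{(-\tau)^{p-1}}{n!}\,\lambda_{a_1\cdots a_n}\int\mathrm d^3\mathbf x\;Y_{a_1}\cdots Y_{a_n}.$$

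Time derivatives are included through $\Pi$. Spatial derivatives make $\lambda$ a polynomial in the momenta. An oscillating coupling is a pair of terms with complex conjugate $(p,\lambda)$, to be summed in the formulae below.

At first order, $\langle Q\rangle=-2\,\mathrm{Im}\int\mathrm d\tau\langle H_nQ\rangle$. Rotating the contour to real $z$ gives

$$\delta\langle A_{\mathbf k}A_{-\mathbf k}\rangle'=2\,\mathrm{Im}\Big[e^{\mathrm i\pi p/2}k^{-p}\lambda_{ab}\,\mathcal I_{ab}(p/2)\Big],\tag{6}$$

$$\langle A_{\mathbf k_1}A_{\mathbf k_2}A_{\mathbf k_3}\rangle'=2\,\mathrm{Im}\Big[e^{\mathrm i\pi p/2}k_1^{-p}\lambda_{abc}\,\mathcal J_{abc}\Big],\tag{7}$$

$$\mathcal J_{abc}=\int_0^\infty\frac{\mathrm dz}{z}\,z^p\,\mathcal G_a(z)\,\mathcal G_b\Big(\frac{k_2}{k_1}z\Big)\,\mathcal G_c\Big(\frac{k_3}{k_1}z\Big).\tag{8}$$

These integrals converge for large $\mathrm{Re}\,p$. The original commutator integral often converges in a larger half-plane. It is analytic there, so it equals the continuation in $p$, with any poles cancelling in the total. Sec. 5 reduces $\mathcal J$ to $\mathcal I$.

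### 2.2 Examples

**Massless inflaton.** In dS with $H=1$, let $\varphi$ mix with a scalar $\sigma$ of mass $m$ through $\rho\dot\varphi\sigma$. Then $(\varphi,\sigma)=(-\tau)^{3/2}\Phi$, and

$$\nu_1=\tfrac32,\qquad\nu_2^2=\tfrac94-m^2-\rho^2,\qquad\omega=-\rho/2.\tag{9}$$

The scalar-exchange correlators of [3] that contain a $\dot\varphi\sigma$ vertex are the $\mathcal O(\omega)$ terms of (6) and (7). The vertex $\sigma^3$ has $p=3/2$.

**Two massive scalars.** Two scalars $\phi=(-\tau)^{3/2}\Phi$ in dS, with any mass matrix $M^2$ and the mixing $\omega(\phi_1\dot\phi_2-\phi_2\dot\phi_1)$, have $V=\frac94-M^2-\omega^2$.

**Power-law inflation.** The curvature and entropy modes of two-field inflation have the Lagrangian (see, e.g., [7])

$$a^3\Big[\epsilon\Big(\dot\zeta-\frac{2\dot\vartheta}{\sqrt{2\epsilon}}\sigma\Big)^2-\frac{\epsilon}{a^2}(\nabla\zeta)^2+\frac12\dot\sigma^2-\frac{(\nabla\sigma)^2}{2a^2}-\frac12\mu^2\sigma^2\Big],$$

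where $\dot\vartheta$ is the turn rate. Let $\epsilon<1$, $\dot\vartheta/H$ and $\mu/H$ be constant. Setting $a(\sqrt{2\epsilon}\,\zeta,\sigma)=(-\tau)^{1/2}\Phi$ and using $aH=-1/[(1-\epsilon)\tau]$, we get (4) with

$$\nu_1=\frac{3-\epsilon}{2(1-\epsilon)},\qquad \nu_2^2=\nu_1^2-\frac{\mu^2}{(1-\epsilon)^2H^2},\qquad\omega=\frac{\dot\vartheta}{(1-\epsilon)H}.\tag{10}$$

The condition of a dominant mode is $\mu^2>0$, and the final curvature is $\zeta_{\mathbf k}\propto k^{-\nu_1}A_{\mathbf k}$.

**Helical mixing.** Two spinning fields mixed by a chemical potential obey

$$(\theta^2+x^2-\nu_B^2)B_1+2\omega xB_2=0,\qquad(\theta^2+x^2-\nu_2^2)B_2+2\omega xB_1=0,$$

where the sign of $\omega$ is set by the helicity. We take $\nu_B>0$. As in [16], a momentum variable is useful. Put $\nu_1=\nu_B+1$ and

$$\Phi_1=x^{-1}(\theta-\nu_B)B_1,\qquad\Phi_2=B_2.\tag{11}$$

The first mode equation becomes $xB_1=-(\theta+\nu_1)\Phi_1-2\omega\Phi_2$. Acting on this with $\theta-\nu_1$, and substituting it into the second mode equation, gives the two rows of (4). At early times $\Phi_1\simeq\mathrm iB_1$ on positive-frequency modes, so the vacuum and its normalization are preserved. This case therefore needs no separate seed.

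## 3 Bootstrapping the Minors

### 3.1 The bootstrap equation

Arrange two solutions $Y_1,Y_2$ of (2) as columns, so that $\Phi$ and $\Pi$ become $2\times2$ matrices. Their minors are

$$D=\det\Phi,\qquad W=\Pi\operatorname{adj}\Phi,\qquad E=\det\Pi,\qquad Y_1\wedge Y_2=\begin{pmatrix}DJ&JW^T\\WJ&EJ\end{pmatrix}.\tag{12}$$

The matrix $W$ is symmetric when the Wronskian of the two solutions vanishes. Differentiating with (2), and using the linearity of the adjugate, we find

$$\theta D=\operatorname{tr}W,\qquad\theta W=(V+z^2)D+E+\omega[W,J],\qquad\theta E=\operatorname{tr}\big[(V+z^2)\operatorname{adj}W\big].\tag{13}$$

This linear system has rank six, so its solutions are exactly the linear combinations of wedge products of solutions of (2).

For a scalar function $f$, define

$$D[f]=(\theta^2+4\omega^2)f,\quad W[f]=\tfrac12\theta D[f]+\widehat V(\theta+2\omega J)f,\quad E[f]=\big(\tfrac12\theta^2-V_0-z^2\big)D[f].\tag{14}$$

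Since $J$ anticommutes with $\widehat V$, the matrix $W[f]$ is symmetric and the first two equations in (13) hold identically. The third becomes

$$(\theta^3-4V_0\theta)D[f]+4\delta^2\theta f=4z^2(\theta+1)D[f].$$

With (3), the left side factorizes, and we arrive at the bootstrap equation

$$\boxed{\ \theta(\theta^2-4\alpha^2)(\theta^2-4\beta^2)f=4z^2(\theta+1)(\theta^2+4\omega^2)f\ }\tag{15}$$

This is a generalized hypergeometric equation in $z^2$. We denote by $\mathbf B[f]$ the $4\times4$ matrix in (12) built from (14).

### 3.2 Solving the bootstrap equation

**Boundary condition.** The substitution $\Phi=z^{-1/2}e^{-\omega J\ln z}\psi$ turns (2) into $\partial_z^2\psi=[1+\mathcal O(z^{-2})]\psi$. By standard asymptotic theory, two solutions behave as $\psi\sim e^{-z}$ for $|\arg z|\leq\pi/2$, and two others grow as $e^z$ on the positive axis. The decaying ones are the Bunch–Davies solutions, and we call them $Y_1,Y_2$ from now on. Their Wronskian vanishes.

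Up to powers of $z$, wedge products of these four solutions behave as $e^{-2z}$, $1$ or $e^{2z}$. This has two consequences as $z\to+\infty$:

(a) A solution of (13) that decays exponentially is a multiple of $Y_1\wedge Y_2$.

(b) A solution of (13) that is bounded by a power of $z$ equals $Y_1\wedge X_1+Y_2\wedge X_2$ for some solutions $X_{1,2}$ of (2).

**Decaying solution.** For $f=\int\frac{\mathrm dt}{2\pi\mathrm i}F(t)z^{-2t}$, equation (15) becomes

$$t(t^2-\alpha^2)(t^2-\beta^2)F(t)=\big(t+\tfrac12\big)\big[(t+1)^2+\omega^2\big]F(t+1).\tag{16}$$

With the contour to the right of all poles, we take

$$F(t)=\frac{\Gamma(t)\,\Gamma(t\pm\alpha)\,\Gamma(t\pm\beta)}{\Gamma(t+\frac12)\,\Gamma(t+1\pm\mathrm i\omega)},\qquad f(z)=G^{5,0}_{3,5}\left(z^2\,\middle|\,\begin{matrix}\frac12,\,1+\mathrm i\omega,\,1-\mathrm i\omega\\0,\,\alpha,\,-\alpha,\,\beta,\,-\beta\end{matrix}\right).\tag{17}$$

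The symbol $f$ now refers to this function. By (41), $f\simeq\sqrt\pi z^{-3}e^{-2z}$ and $D[f]\simeq4\sqrt\pi\,e^{-2z}/z$. Property (a) then gives $\mathbf B[f]\propto Y_1\wedge Y_2$.

**Equal-time propagator.** Let $u\simeq(2x)^{-1/2}e^{\mathrm ix}e^{-\omega J\ln x}$ be the matrix of normalized mode functions, so that $C(x)\equiv\langle\Phi_{\mathbf k}\Phi^T_{-\mathbf k}\rangle'=uu^\dagger$. Comparing early-time limits gives

$$\det u=\frac{D[f]}{8\sqrt\pi\,\mathrm i}.\tag{18}$$

The momenta of these modes are $\Omega u$, where $\Omega=W[f]/D[f]$ is symmetric. The Wronskian of $u$ with its conjugate is $u^\dagger(\Omega-\Omega^*)u=\mathrm i$, so $C^{-1}=2\,\mathrm{Im}\,\Omega$. Since $C=|\det u|^2\operatorname{adj}(C^{-1})$, we obtain

$$\boxed{\ C(x)=\frac1{32\pi}\operatorname{adj}\,\mathrm{Im}\Big(W[f]\,D[f]^*\Big)\Big|_{z=-\mathrm ix}\ }\tag{19}$$

This holds at all times. We have not used (4), so it also holds when both fields are heavy.

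### 3.3 Late-time limit

**Late-time modes.** For $\nu\in\{\pm\nu_1,\pm\nu_2\}$, equation (2) has the series solution $e_\nu(z)=\sum_{n\geq0}e_{\nu,n}z^{\nu+2n}$, where

$$e_{\nu,n}=\big(\phi_n,\,(\nu+2n+\omega J)\phi_n\big)^T,\qquad\phi_0=\xi_\nu,\qquad\phi_n=P(\nu+2n)^{-1}\phi_{n-1}.\tag{20}$$

Such series were used for the massless case in [12, 18]. The null vectors $\xi_\nu$ of $P(\nu)$ are

$$\xi_{-\nu_1}=\binom10,\quad\xi_{-\nu_2}=\binom{-\omega/\beta}{1},\quad\xi_{\nu_2}=\binom{-\omega/\alpha}{1},\quad\xi_{\nu_1}=\frac1{\alpha\beta}\binom{\alpha\beta-\omega^2}{\omega\nu_1}.$$

Expand the field operator as $Y=\sum_\nu A_\nu e^{\mathrm i\pi\nu/2}e_\nu(z)$, so that $A_\nu$ multiplies $x^\nu$ and $A=A_{-\nu_1}$. We abbreviate $\xi_i=\xi_{-\nu_i}$, $\mathcal A_{ij}=\langle A_{-\nu_i}A_{-\nu_j}\rangle'$, and

$$\gamma(a)=\frac{\Gamma(a)^2}{\Gamma(a\pm\mathrm i\omega)},\qquad S=\sinh^2\pi\omega.$$

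The reflection formula gives $\gamma(a)\gamma(1-a)=1+S/\sin^2\pi a$.

**Expansion of the minors.** Closing the contour in (17) to the left gives $f=\sum_bf_b$ with $b\in\{0,\pm\alpha,\pm\beta\}$. Here $f_b$ collects the poles at $t=b-n$, and is $z^{-2b}$ times a series in $z^2$. Write $D[f_b]\simeq d_bz^{-2b}$ for $b\neq0$, and $f_0\simeq F_0$. The duplication and reflection formulae give

$$d_\alpha=\frac{2^{2\alpha+1}}{\sqrt\pi}\Gamma(\nu_1)\Gamma(\nu_2)\gamma(\alpha),\qquad F_0=\frac{\sqrt\pi\,\sinh\pi\omega}{\omega\alpha\beta\sin\pi\alpha\,\sin\pi\beta}.\tag{21}$$

The other $d_b$ follow by flipping the signs of $\nu_1$ and $\nu_2$.

Introduce the antisymmetric bilinear

$$T[f,g]=\operatorname{adj}\big(W[f]D[g]-W[g]D[f]\big),$$

and write $T[f_\alpha,f_b]\simeq T_b\,z^{-2\alpha-2b}$. From (4) and (14),

$$\begin{aligned}T_\beta&=-2\nu_2\,d_\alpha d_\beta\;\xi_1\xi_1^T,\\ T_0&=4\omega\alpha\beta\,d_\alpha F_0\,(\xi_1\xi_2^T+\xi_2\xi_1^T),\\ T_{-\beta}&=-\frac{2\nu_1\beta^2}{\beta^2+\omega^2}\,d_\alpha d_{-\beta}\;\xi_2\xi_2^T.\end{aligned}\tag{22}$$

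The function $f$ is real for $z>0$, so $f(-\mathrm ix)^*=f(\mathrm ix)$. Also, $f_b(\mathrm ix)=e^{-2\pi\mathrm ib}f_b(-\mathrm ix)$. Thus (19) is a sum over unordered pairs:

$$C=\frac1{32\pi}\sum_{\{b,b'\}}e^{-\mathrm i\pi(b+b')}\sin\pi(b-b')\;T[f_b,f_{b'}].$$

The powers $x^{-2\nu_1}$, $x^{-\nu_1-\nu_2}$ and $x^{-2\nu_2}$ each come from one pair. Comparing with the operator expansion, we get

$$\frac{\sin\pi(\alpha-b)}{32\pi}\,T_b=\begin{cases}\mathcal A_{11}\,\xi_1\xi_1^T,&b=\beta,\\ \mathcal A_{12}\,(\xi_1\xi_2^T+\xi_2\xi_1^T),&b=0,\\ \mathcal A_{22}\,\xi_2\xi_2^T,&b=-\beta.\end{cases}\tag{23}$$

Inserting (21) and (22),

$$\begin{aligned}\mathcal A_{11}&=\frac{4^{\nu_1}\Gamma(\nu_1)^2}{4\pi}\gamma(\alpha)\gamma(\beta),\qquad \mathcal A_{22}=\frac{4^{\nu_2}\Gamma(\nu_2)^2}{4\pi}\gamma(\alpha)\gamma(1-\beta),\\ \mathcal A_{12}&=\frac{4^{\alpha}\Gamma(\nu_1)\Gamma(\nu_2)}{4\pi}\gamma(\alpha)\frac{\sinh\pi\omega}{\sin\pi\beta}.\end{aligned}\tag{24}$$

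For $\nu_1=3/2$, the enhancement factor $\gamma(\alpha)\gamma(\beta)$ is Eq. (32) of [7]. We will need the elementary ratio

$$\frac{\mathcal A_{12}^2}{\mathcal A_{11}\mathcal A_{22}}=\frac{S}{S+\sin^2\pi\beta}.\tag{25}$$

Finally, the propagator has the expansion

$$\mathcal G=\sum_\nu e^{\mathrm i\pi\nu/2}c_\nu\,e_\nu,\qquad c_{-\nu_1}=\mathcal A_{11},\qquad c_{-\nu_2}=\mathcal A_{12},\qquad c_{\nu_2}=\mathcal A_{12}\big|_{\nu_2\to-\nu_2}.\tag{26}$$

The remaining coefficient is derived in App. B:

$$c_{\nu_1}=\frac1{4\nu_1\sin\pi\nu_1}\Big(\frac{S}{\sin\pi\alpha\,\sin\pi\beta}-e^{-\mathrm i\pi\nu_1}\Big).\tag{27}$$

## 4 Bootstrapping the Seed Integral

### 4.1 A product formula

We now express $\mathcal G\mathcal G^T$ through $f$ and a second solution of (15).

**The second solution.** Multiplying $F$ by a function of period one preserves (16). We choose

$$h(t)=e^{-\mathrm i\pi\alpha}\sin\pi(\alpha-t)\;\frac{S\,e^{-\mathrm i\pi t}+\frac12e^{-\mathrm i\pi\beta}\tan\pi t\,\sin\pi(t+\beta)}{S+\sin^2\pi t}.\tag{28}$$

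This function is bounded as $\mathrm{Im}\,t\to\pm\infty$. It satisfies $h(\alpha)=0$, and

$$h(b)=e^{-\mathrm i\pi(\alpha+b)}\sin\pi(\alpha-b)\times\begin{cases}1,&b=\beta\text{ or }0,\\S/(S+\sin^2\pi\beta),&b=-\beta.\end{cases}\tag{29}$$

The zeros of $F$ cancel some of the poles of $h$. The product $Fh$ has left poles at $\{0,\pm\alpha,\pm\beta\}-n$ and right poles at $\{\frac12,\pm\mathrm i\omega\}+n$, with $n\geq0$, and no others. Let $\mathcal C$ be an asymptotically vertical contour that separates the two sets, and define

$$g(z)=\int_{\mathcal C}\frac{\mathrm dt}{2\pi\mathrm i}F(t)h(t)z^{-2t}=\sum_bh(b)f_b(z).\tag{30}$$

The second form follows by closing the contour to the left, where $F$ decays factorially. It shows that $g$ solves (15). In the first form, the integrand falls as $e^{-\pi|\mathrm{Im}\,t|}$ up to powers, and $\mathrm{Re}\,t$ is bounded on $\mathcal C$. Hence $g$ and its derivatives are bounded by powers of $z$ as $z\to+\infty$.

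**The Wronskian.** By (a) and (b), $\mathbf B[f]\propto Y_1\wedge Y_2$ and $\mathbf B[g]=\sum_iY_i\wedge X_i$. Because $Y_i^T\eta Y_j=0$,

$$(Y_1\wedge Y_2)\,\eta\,(Y_i\wedge X)=\big[(Y_1^T\eta X)\,Y_2-(Y_2^T\eta X)\,Y_1\big]Y_i^T.$$

The solutions $X_i$ thus survive only in constant Wronskians, and

$$\mathbf B[f]\,\eta\,\mathbf B[g]=\sum_{i,j}m_{ij}Y_iY_j^T$$

with constant $m_{ij}$. By (12), the $\Phi\Phi$ block of the left side is $T[f,g]$.

**Matching.** Since $d_\alpha\neq0$, we can choose $Y_i$ to be $e_{-\nu_i}$ plus a combination of $e_{\nu_1}$ and $e_{\nu_2}$. Any sum $\sum m_{ij}Y_iY_j^T$ is then fixed by the coefficients of $z^{-2\nu_1}$, $z^{-\nu_1-\nu_2}$ and $z^{-2\nu_2}$ in its $\Phi\Phi$ block.

By (30), these coefficients in $T[f,g]$ are $[h(b)-h(\alpha)]\,T_b$ for $b=\beta,0,-\beta$. Equations (23), (25) and (29) then give

$$m_{ij}=32\pi\,e^{-\mathrm i\pi(\nu_i+\nu_j)/2}\,\frac{\mathcal A_{1i}\mathcal A_{1j}}{\mathcal A_{11}}.$$

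On the other hand, $\mathcal G$ is a Bunch–Davies solution, so (26) implies $\mathcal G=\sum_ie^{-\mathrm i\pi\nu_i/2}\mathcal A_{1i}Y_i$. This proves

$$\boxed{\ \mathcal G(z)\,\mathcal G(z)^T=\frac{\mathcal A_{11}}{32\pi}\,\mathbf B[f]\,\eta\,\mathbf B[g]\ }\tag{31}$$

### 4.2 The time integral

The Mellin transform of $f$ is $\int_0^\infty\frac{\mathrm dz}zz^{2s}f=\frac12F(s)$. For large $\mathrm{Re}\,s$ we may insert (30) and exchange the integrals, since both converge absolutely:

$$\int_0^\infty\frac{\mathrm dz}z\,z^{2s}(\theta^mf)(\theta^ng)=\frac12\,\mathsf M_s\big[(-2t')^m(-2t)^n\big].$$

Here, for any polynomial $N(t,t')$, we define

$$\mathsf M_s[N]=\int_{\mathcal C}\frac{\mathrm dt}{2\pi\mathrm i}\,N(t,s-t)\,F(s-t)\,F(t)\,h(t).\tag{32}$$

The integrand falls as $e^{-2\pi|\mathrm{Im}\,t|}$ up to powers. The continuation in $s$ is obtained by keeping the poles of $F(s-t)$ to the right of $\mathcal C$.

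It remains to identify (32) with standard functions. For each $b\in\{0,\beta,-\beta\}$, let $b',b''$ be the other two values, and set

$$\chi_b(t)=\frac{\sin\pi(t-\alpha)\,\sin\pi(t-b')\,\sin\pi(t-b'')}{\cos\pi t\;(S+\sin^2\pi t)}.$$

After removing their common factor, $h$ and the three $\chi_b$ are homogeneous quadratics in $\sin\pi t$ and $\cos\pi t$. Such a quadratic is fixed by three values, so $h(t)=\sum_bh(b)\chi_b(t)/\chi_b(b)$. The reflection formula gives

$$F(t)\chi_b(t)=\frac{\Gamma(t+\alpha)\,\Gamma(t-b)\,\Gamma(\frac12-t)\,\Gamma(-t\pm\mathrm i\omega)}{\Gamma(1+\alpha-t)\,\Gamma(1+b'-t)\,\Gamma(1+b''-t)}.\tag{33}$$

Expand the polynomial as a finite sum $N(t,s-t)=\sum_jN_j\,(t+\alpha)_j$. Each term only replaces $\Gamma(t+\alpha)$ by $\Gamma(t+\alpha+j)$, and so gives a Meijer integral of the form (40).

### 4.3 Summary

By (14), $\mathbf B[f]=[\mathbf b_0(\theta)+z^2\mathbf b_1(\theta)]f$ with polynomial matrices $\mathbf b_{0,1}$. The complete seed is

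$$\boxed{\ \mathcal I(s)=\frac{\mathcal A_{11}}{64\pi}\sum_{l,l'=0}^1\mathsf M_{s+l+l'}\big[\mathbf b_l(-2t')\,\eta\,\mathbf b_{l'}(-2t)\big]\ }\tag{34}$$

where

$$\boxed{\ \mathsf M_s[N]=\sum_{b=0,\pm\beta}\frac{h(b)}{\chi_b(b)}\sum_jN_j\;G^{2,8}_{8,8}\left(1\,\middle|\,\begin{matrix}\frac12,\ 1\pm\mathrm i\omega,\ 1-s,\ 1-s\pm\alpha,\ 1-s\pm\beta\\ \alpha+j,\ -b;\ -\alpha,\ -b',\ -b'',\ \frac12-s,\ -s\pm\mathrm i\omega\end{matrix}\right)}\tag{35}$$

An entry with $\pm$ stands for two parameters. All sums are finite. The $\Phi\Phi$ block needs only one polynomial, of degree five:

$$\mathcal I^{\Phi\Phi}(s)=\frac{\mathcal A_{11}}{8\pi}\,\mathsf M_s\Big[(t-t')\Big(2(t^2+\omega^2)(t'^2+\omega^2)+\widehat V(t-\omega J)(t'-\omega J)\Big)\Big].\tag{36}$$

At $\nu_1=3/2$, its $22$ entry is the function $\mathcal H_\rho$ of [12], up to conventions. With (6), equation (34) gives the first-order change of the power spectrum for any power-law or oscillating quadratic coupling.

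**Checks.** We give three analytical checks.

1. As $\omega\to0$, we have $D[f]\to\frac8{\sqrt\pi}K_{\nu_1}K_{\nu_2}$ and $D[g]\to-4\sqrt\pi e^{-\mathrm i\pi\nu_1}K_{\nu_1}I_{\nu_2}$. The Bessel Wronskian turns the $11$ entry of (31) into $\mathcal G_1^2=\mathcal A_{11}e^{-\mathrm i\pi\nu_1}K_{\nu_1}^2/\pi$, which is the square of the free propagator.

2. We fixed $h$ at late times, but (31) must also have rank one at early times. Let $r_\pm$ and $r_0$ be the residues of $Fh$ at $\pm\mathrm i\omega$ and $\frac12$. The leading term of $T[f,g]$ at large $z$ has zero determinant exactly when $(1+4\omega^2)^2r_0^2=16\omega^2\delta^2r_+r_-$. From (17) and (28), both sides equal $4\pi e^{-2\pi\mathrm i\nu_1}/\cosh^2\pi\omega$.

3. For (9) with $\nu_2=\mathrm i\widetilde\nu$, equation (27) gives the coefficient of $x^3$ in $k^3\langle\varphi(0)\sigma(\tau)\rangle'$ as
$$\frac{\rho}{2(m^2+\rho^2)}\Big[\mathrm i+\frac{\cosh\pi\rho-1}{\cosh\pi\widetilde\nu}\Big].$$
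This agrees with Eq. (36) of [12].

## 5 The Three-Point Function

### 5.1 Expansion in seed integrals

Order the momenta as $k_1\geq k_2\geq k_3$, and define $q=k_3/k_1$ and $w=k_2^2/k_1^2-1$. The triangle inequality gives $|w|\leq\min(\frac34,2q)$. Following [5, 12], we expand the softest leg at late times and the second leg around equal momenta.

The soft leg is given by (26). For the second leg, Taylor's theorem in $z^2$ and equation (2) give

$$\mathcal G(\sqrt{1+w}\,z)=\sum_{m\geq0}w^mR_m\,\mathcal G(z),\qquad R_0=1,\qquad(m+1)R_{m+1}=\big(\tfrac12\theta-m\big)R_m+\tfrac12R_m\mathbf K.\tag{37}$$

Each $R_m=\sum_{j=0}^mR_{mj}z^{2j}$ is a polynomial matrix. Every term of (8) is now a seed integral, and

$$\boxed{\ \mathcal J_{abc}=\sum_{\nu=\pm\nu_1,\pm\nu_2}e^{\mathrm i\pi\nu/2}c_\nu\sum_{m,n=0}^\infty w^mq^{\nu+2n}\sum_{j=0}^m\Big[\mathcal I\Big(\frac{p+\nu}2+n+j\Big)R_{mj}^T\Big]_{ab}(e_{\nu,n})_c\ }\tag{38}$$

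### 5.2 Convergence

Fix $\nu$ and consider

$$\Psi(w,v)=\int_0^\infty\frac{\mathrm dz}z\,z^{p+\nu}\,\mathcal G(z)\otimes\mathcal G(\sqrt{1+w}\,z)\otimes\sum_ne_{\nu,n}v^nz^{2n}.$$

The corresponding part of $\mathcal J$ is $e^{\mathrm i\pi\nu/2}c_\nu q^\nu\Psi(w,q^2)$, and (38) uses the Taylor series of $\Psi$. We show that $\Psi$ is holomorphic near the polydisc $|w|\leq\frac89$, $|v|\leq\frac53$.

Since $P(\nu+2n)=4n^2[1+\mathcal O(1/n)]$, the norm of $e_{\nu,n}$ is at most a polynomial in $n$ divided by $(2n)!$. The last factor in the integrand is therefore bounded by a polynomial times $e^{\sqrt{|v|}\,z}$. Also, $\mathrm{Re}\sqrt{1+w}\geq\sqrt{1-|w|}\geq\frac13$. Because $1+\frac13>\sqrt{5/3}$, the integrand decays exponentially, uniformly on the polydisc. The integral over $z>1$ is thus holomorphic in $(w,v)$ and entire in $p$.

For $z<1$, insert (26) for the first two legs and integrate term by term. The resulting series converges factorially and is holomorphic for $|w|<1$ and all $v$. It is meromorphic in $p$, with poles whose positions do not depend on $(w,v)$.

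Away from those poles, Cauchy's estimate bounds the $(m,n)$ term of (38) by

$$\text{const}\times q^{\mathrm{Re}\,\nu}\Big(\frac{9|w|}8\Big)^m\Big(\frac{3q^2}5\Big)^n\;\leq\;\text{const}\times q^{\mathrm{Re}\,\nu}\Big(\frac{27}{32}\Big)^m\Big(\frac35\Big)^n.$$

At a pole, the same bound holds for each Laurent coefficient in $p$. So (38) converges absolutely for every triangle, including folded and equilateral ones, in any order of summation.

### 5.3 Squeezed limit

For $k_1=k_2$, only $m=0$ contributes and (38) is a single series. For $q\to0$ at any angle, $w=\mathcal O(q)$. The leading CC signal is then the $m=n=0$ term with $\nu=\pm\nu_2$:

$$\boxed{\ \mathcal J^{\text{signal}}_{abc}=e^{-\mathrm i\pi\nu_2/2}\,\mathcal A_{12}\,q^{-\nu_2}\Big[\mathcal I_{ab}\Big(\frac{p-\nu_2}2\Big)(e_{-\nu_2,0})_c+\mathcal O(q)\Big]+(\nu_2\to-\nu_2)\ }\tag{39}$$

For imaginary $\nu_2$ this oscillates in $\ln q$. Its amplitude and phase follow from (24), (34) and (35), with no infinite sum. For the vertex $\Phi_2^3$, for example, the last factor is $1$ and only the $22$ entry of (36) is needed.

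## 6 Conclusions and Outlooks

We have extended the closed-form two-point seed with an arbitrary time-dependent vertex from a single massive exchange to all orders in a constant mixing. The result allows two arbitrary masses and a power-law background. It gives the leading CC signal of every cubic vertex in closed form, and the whole bispectrum as a geometrically convergent series. With (10), each vertex of power-law inflation is treated exactly in both $\epsilon$ and the turn rate.

The result has definite limits. The bispectrum at a general shape is still a series. A coupling with a general power of time is treated at first order, and only the mixing in (1) is resummed. We have not covered three or more fields, unequal sound speeds, or a chemical potential acting on one field alone. The minors obey a closed linear system in those cases too, but the reduction to (15) uses the specific form of (1). It would be useful to know which of them admit a similar reduction.

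## Appendix A: Useful Formulae

The Meijer G-function is

$$G^{m,n}_{p,q}\left(y\,\middle|\,\begin{matrix}a_1,\dots,a_p\\b_1,\dots,b_q\end{matrix}\right)=\int\frac{\mathrm dt}{2\pi\mathrm i}\frac{\prod_{j\leq m}\Gamma(b_j+t)\prod_{j\leq n}\Gamma(1-a_j-t)}{\prod_{j>m}\Gamma(1-b_j-t)\prod_{j>n}\Gamma(a_j+t)}\,y^{-t}.\tag{40}$$

The contour has the poles of $\Gamma(b_j+t)$ on its left and those of $\Gamma(1-a_j-t)$ on its right. For large $|y|$ in an open sector containing $|\arg y|\leq\pi$, one has [19]

$$G^{p+2,0}_{p,p+2}(y)=\sqrt\pi\,y^{\kappa}e^{-2\sqrt y}\big[1+\mathcal O(y^{-1/2})\big],\qquad2\kappa=\sum_jb_j-\sum_ja_j-\tfrac12.\tag{41}$$

This expansion may be differentiated.

## Appendix B: The Last Late-Time Coefficient

Write $\mathbf B[f]=\frac12\sum_{\mu,\nu}p_{\mu,\nu}\,e_\mu\wedge e_\nu$ with antisymmetric $p_{\mu,\nu}$. For $\mu\neq\pm\nu$, the $D$ component gives $p_{\mu,\nu}\det(\xi_\mu,\xi_\nu)=d_{-(\mu+\nu)/2}$. In particular,

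$$p_{-\nu_1,-\nu_2}=d_\alpha,\qquad p_{-\nu_2,\nu_1}=-\frac{\beta^2}{\beta^2+\omega^2}\,d_{-\beta}.$$

Since $\mathcal G$ lies in the plane spanned by $Y_1$ and $Y_2$, its exterior product with $\mathbf B[f]$ vanishes. The component of that product along $e_{-\nu_1}\wedge e_{-\nu_2}\wedge e_{\nu_1}$ is

$$e^{-\mathrm i\pi\nu_1/2}\mathcal A_{11}\,p_{-\nu_2,\nu_1}-e^{-\mathrm i\pi\nu_2/2}\mathcal A_{12}\,p_{-\nu_1,\nu_1}+e^{\mathrm i\pi\nu_1/2}c_{\nu_1}\,p_{-\nu_1,-\nu_2}=0.$$

Dividing by $d_\alpha$ and using (21) and (24), we get

$$\frac{e^{-\mathrm i\pi\nu_1/2}}{4\nu_1\sin\pi\nu_1}\Big(1+\frac S{\sin^2\pi\beta}\Big)+e^{\mathrm i\pi\nu_1/2}c_{\nu_1}=\frac{e^{-\mathrm i\pi\nu_2/2}}{\sin\pi\beta}\,U,\qquad U\equiv\frac{\sinh\pi\omega}{8\sqrt\pi}\,p_{-\nu_1,\nu_1}.$$

The same equation holds with $\nu_2\to-\nu_2$, which exchanges $\alpha$ and $\beta$ and leaves $c_{\nu_1}$ and $U$ unchanged. To solve the pair, we use

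$$e^{-\mathrm i\pi\nu_1/2}\sin\pi\alpha+e^{\mathrm i\pi\nu_1/2}\sin\pi\beta=e^{-\mathrm i\pi\nu_2/2}\sin\pi\nu_1.$$

The unique solution is $U=S/(4\nu_1\sin\pi\alpha\,\sin\pi\beta)$, together with (27).
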